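\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\title{A short proof of Bloch's conjecture for\\ Catanese and Barlow surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Voisin's theorem that $CH_0=\Z$ for Catanese and Barlow surfaces. It uses elementary intersection theory, the classical Hodge theory of surfaces and Roitman's torsion theorem. We also simplify the proof of the nilpotence theorem for families of surfaces from which she deduced this result, and we obtain vanishing in place of nilpotence.
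\end{abstract}

\section{Introduction}

This note gives simpler proofs of the two principal results of Voisin's paper \cite{V14}, namely its Theorems 0.3 and 0.6. We work over $\C$. Both results are cases of the following conjecture.

\begin{conj}\label{conj} (Bloch \cite{Bloch})
Let $S$ be a smooth projective surface with $q=0$, and let $\Gamma\in CH^2(S\times S)_\Q$. If $[\Gamma]^*$ is zero on $H^{2,0}(S)$, then $\Gamma_*$ is zero on $CH_0(S)_{\Q,hom}$.
\end{conj}

Roitman's theorem \cite{Roitman} states that the Albanese map is injective on the torsion of $CH_0(S)_{hom}$. Applied to the diagonal, the conjecture thus predicts that $CH_0(S)=\Z$ when $p_g=q=0$. This was proved in \cite{BKL} for surfaces not of general type, in \cite{Barlow} for some special Barlow surfaces, and in \cite{V92} for Godeaux quotients of quintics. A proof for all surfaces with $p_g=0$ has recently been announced by OpenAI \cite{OAI}; it rests on derived Quot schemes and virtual localization. An earlier general proof proposed by Guletski\u{\i} is discussed in the introduction of \cite{OAI}. We use none of these cases of the conjecture.

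The first theorem concerns families, and allows $p_g>0$. Let $\cS\to B$ be a smooth projective family of connected surfaces over a smooth connected quasi-projective base. For $\Gamma\in CH^2(\cS\times_B\cS)_\Q$ and $t\in B$, we write $\Gamma_t$ for the restriction of $\Gamma$ to $\cS_t\times\cS_t$.

\begin{theo}\label{family}
Suppose that:

(1) $q(\cS_t)=0$, and $[\Gamma_t]^*$ is zero on $H^{2,0}(\cS_t)$, for $t\in B$.

(2) A smooth projective completion $X$ of $\cS\times_B\cS$ is rationally connected or, more generally, satisfies $CH_0(X)_\Q=\Q$.

Then $\Gamma_{t*}$ is zero on $CH_0(\cS_t)_{\Q,hom}$ for every $t\in B$.
\end{theo}

Under these hypotheses, \cite[Theorem 0.3]{V14} asserts that $\Gamma_{t*}$ is nilpotent. As in that paper, we pass from the fibers to $X$ by means of the Leray spectral sequence and mixed Hodge theory. There are two simplifications. Composing with the transcendental projector replaces the two lemmas which \cite{V14} takes from \cite{V13}. Running the resulting argument twice replaces the nilpotence theorem of Voevodsky \cite{Voe} and Voisin \cite{V96}, and gives the stronger conclusion.

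The second theorem is the main application in \cite{V14}. A Catanese surface is a quotient $\Sigma=S/G$, where $G=\Z/5\Z$ and $S$ is the double cover of a $G$-invariant symmetric determinantal quintic $V\subset\PP^3$, branched at its $20$ nodes. The construction is recalled in Section \ref{sec2}. The Barlow surfaces of \cite{V14} are the determinantal ones. They are desingularized quotients of certain Catanese surfaces by an involution (cf. \cite[Section 2]{BBKS}).

\begin{theo}\label{catanese}
Let $\Sigma'$ be a smooth projective surface rationally dominated by a Catanese surface. Then $CH_0(\Sigma')=\Z$. In particular, this holds for all Catanese and Barlow surfaces.
\end{theo}

Voisin's proof applies the theorem on families to the surfaces $S$. Its longest part is the verification of (2), which requires singling out a non-dominant component of an incidence variety and studying it by explicit rank computations. Our proof needs neither this verification nor Theorem \ref{family}. In particular it uses no spectral sequence, no mixed Hodge theory, and neither the Bloch--Srinivas theorem nor a nilpotence theorem. It has two steps.

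\smallskip
(a) {\it The two points of a fiber of $S\to V$ have the same class in $CH_0(S)_\Q$} (Proposition \ref{prym}). They correspond to the two lines in a singular fiber of a conic bundle. These lines lie in a $\PP^1$-bundle over $\PP^2$, where their degrees force them to be rationally equivalent.

(b) {\it All $G$-orbits have the same class in $CH_0(V)_\Q$} (Proposition \ref{godeaux}). On the square of the generic invariant quintic, every codimension $2$ cycle is a combination of graphs of elements of $G$ and of products of hyperplane classes. Writing out one such cycle gives the required relation.

\begin{rema}{\rm
Step (a) adapts the classical relation between conic bundles and Prym varieties \cite{Beauville}. For $0$-cycles on double covers of $16$-nodal quintics, this relation is studied in \cite{Huy}. A general comparison between a surface with $p_g=0$ and its quotient by an involution is proposed in \cite{Gul}; we do not rely on it.

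The statement of (b) is Voisin's theorem on Godeaux surfaces \cite{V92}, which we reprove. The idea of fibering the square of the universal surface over the square of the ambient space is from \cite{V13}, and is used to compute generically defined cycles in \cite{FLV}. The device of detecting a coefficient by intersecting with the square of a divisor also appears in \cite{OAI}.}
\end{rema}

Theorems \ref{family} and \ref{catanese} are proved in Sections \ref{sec1} and \ref{sec2} respectively. The two sections share only the standard Lemma \ref{special}. We do not revisit the conditional results of \cite{V14} on $K3$ surfaces.

\section{Proof of Theorem \ref{family} and a consequence}\label{sec1}

We first recall how rational equivalence specializes. Restrictions to fibers are the Gysin restrictions of \cite[Chapter 10]{Fulton}.

\begin{lemm}\label{special}
Let $\cY\to T$ be a projective morphism, with $T$ smooth and connected, and let $z\in CH_*(\cY)_\Q$. If $z_t=0$ in $CH_*(\cY_t)_\Q$ for very general $t$, then $z_t=0$ for all $t$.
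\end{lemm}

\begin{proof}
The data are defined over a countable algebraically closed field $k\subset\C$, and a very general $t$ lies over the generic point of $T_k$. Field extensions induce injections on rational Chow groups. Hence $z$ vanishes on the generic fiber, and is supported over a proper closed subset $T'\subset T$. Given any $t$, choose a smooth locally closed curve through $t$ which meets $T'$ at most in $t$. The restriction of $z$ over this curve is supported on $\cY_t$. As $\cY_t$ is cut out there by one equation, the further restriction to $\cY_t$ is zero.
\end{proof}

We now assume (1) and (2), and put $U=\cS\times_B\cS$. Composition of correspondences over $B$ makes $CH^2(U)_\Q$ a ring. The next lemma is the construction of the transcendental projector of \cite{KMP}, carried out at the generic point $\eta$ of $B$.

\begin{lemm}\label{projector}
After replacing $B$ by a dense open subset, there is an idempotent $p\in CH^2(U)_\Q$ such that for all $t\in B$:

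(i) $p_t$ acts as the identity on $CH_0(\cS_t)_{\Q,hom}$;

(ii) $p_t$ acts as zero on $H^i(\cS_t,\Q)$ for $i\neq2$;

(iii) $p_t\circ\Gamma_t\circ p_t$ is homologous to zero.
\end{lemm}

\begin{proof}
Choose $o\in CH_0(\cS_\eta)_\Q$ of degree $1$. Since $q=0$, the space ${\rm Pic}(\cS_{\bar\eta})_\Q$ is finite dimensional and its intersection form is nondegenerate. Let $(D_i)$ and $(D_i^\vee)$ be dual bases. The class $\sum D_i\times D_i^\vee$ does not depend on the basis, so it is Galois invariant and descends to $\eta$. Together with $o\times\cS_\eta$ and $\cS_\eta\times o$, it forms a set of three orthogonal idempotents. Thus
$$p=\Delta-o\times\cS_\eta-\cS_\eta\times o-\sum D_i\times D_i^\vee$$
is an idempotent, and it extends to an idempotent over a dense open subset of $B$.

Properties (i) and (ii) follow from the formula and from $q=0$. Property (iii) is locally constant in $t$, so we may take $t$ very general. Then $[p_t]^*$ kills ${\rm NS}(\cS_t)_\Q$. By (1) and the Lefschetz $(1,1)$ theorem, $[\Gamma_t]^*$ maps $H^2(\cS_t,\Q)$ into ${\rm NS}(\cS_t)_\Q$. So $p_t\circ\Gamma_t\circ p_t$ acts as zero on $H^*(\cS_t,\Q)$, which gives (iii).
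\end{proof}

We shrink $B$ accordingly, and blow up $X$ so that $X\setminus U$ is a divisor. This preserves (2). If $T$ is a smooth connected projective variety, a class $w$ on $T\times U$ is a relative correspondence over $T\times B$, and we set
$$e(w)=p\circ w\circ p.$$
This defines compatible idempotent operators on the Chow groups and on the cohomology of $T\times U$. They commute with restriction to the points of $T$.

\begin{lemm}\label{extension}
Let $w\in CH^2(T\times U)_\Q$ be homologous to zero on the fibers of $f:T\times U\to T\times B$. Then $e(w)$ extends to a cycle homologous to zero on $T\times X$.
\end{lemm}

\begin{proof}
The operator $e$ is a composite of pull-backs, cup-products and smooth proper push-forwards over $T\times B$, so it acts on the Leray spectral sequence of $f$. By (ii), it maps the cohomology of a fiber into $H^2(\cS_t)\otimes H^2(\cS_t)$. It is therefore zero on $R^if_*\Q$ for $i\ne4$. The class $[w]$ lies in the kernel of
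$$H^4(T\times U,\Q)\longrightarrow H^0(T\times B,R^4f_*\Q),$$
and the graded pieces of this kernel are subquotients of the groups $H^{4-i}(T\times B,R^if_*\Q)$ with $i<4$. On this kernel the idempotent $e$ is thus nilpotent, hence zero. So $[e(w)]=0$.

We conclude as in \cite{V14}. Let $W$ be any extension of $e(w)$ to $T\times X$, and let $F$ be a desingularization of $T\times(X\setminus U)$. By \cite[Corollaire 8.2.8]{Deligne}, the sequence
$$H^2(F,\Q)\longrightarrow H^4(T\times X,\Q)\longrightarrow H^4(T\times U,\Q)$$
is exact. Polarizable Hodge structures are semisimple, so $[W]$ is the image of a Hodge class in $H^2(F,\Q)$. This is the class of a $\Q$-divisor on $F$, whose push-forward we subtract from $W$.
\end{proof}

\begin{prop}\label{vanishing}
The cycle $\gamma=p\circ\Gamma\circ p$ is zero in $CH^2(U)_\Q$.
\end{prop}

\begin{proof}
Since $CH_0(X)_\Q=\Q$, the decomposition of the diagonal \cite[Proposition 1]{BS} gives, with rational coefficients,
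$$\Delta_X=X\times\{x_0\}+(j\times{\rm id})_*R.$$
Here $j:Y\to X$ is a desingularization of a divisor, and $R$ is a cycle on $Y\times X$. The first term acts as zero on $CH^2(X)_\Q$. Hence the map
$$r=R^*:CH^2(X)_\Q\longrightarrow CH^1(Y)_\Q$$
satisfies $j_*\circ r={\rm id}$.

We have $e(\gamma)=\gamma$. By (iii) and Lemma \ref{extension}, with $T$ a point, $\gamma$ extends to a cycle $\bar\gamma$ homologous to zero on $X$. Then $r(\bar\gamma)$ is homologous to zero. After multiplying $\gamma$ and $\bar\gamma$ by a positive integer, we may assume that $r(\bar\gamma)$ is the class of a point $a$ of the abelian variety $A={\rm Pic}^0(Y)$. Let $\mathcal{P}$ be a Poincar\'e bundle on $A\times Y$, and put
$$w=\big(({\rm id}\times j)_*c_1(\mathcal{P})\big)_{|A\times U}.$$
The cycles $w_b\in CH^2(U)_\Q$, for $b\in A$, are all homologous to zero, and $w_0=0$, $w_a=\gamma$.

We apply Lemma \ref{extension} again, now with $T=A$. It extends $e(w)$ to a cycle $W$ homologous to zero on $A\times X$. The divisor class $(\Delta_A\times R)^*W$ on $A\times Y$ is then homologous to zero. On each connected component, it is therefore a sum of classes pulled back from the two factors. So its restriction $r(W_b)$ to $\{b\}\times Y$ does not depend on $b$, and neither does $W_b=j_*r(W_b)$. Restricting the equality $W_a=W_0$ to $U$, we get
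$$\gamma=e(w_a)=e(w_0)=0.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
By Proposition \ref{vanishing} and (i), we have $\Gamma_{t*}(x-y)=0$ for general $t$ and all $x,y\in\cS_t$. Now return to the original base $B$. The classes $\Gamma_{t*}(x-y)$ are the restrictions of the cycle $pr_{13}^*\Gamma-pr_{23}^*\Gamma$ to the fibers of
$$pr_{12}:\cS\times_B\cS\times_B\cS\longrightarrow\cS\times_B\cS.$$
By Lemma \ref{special}, they all vanish.
\end{proof}

Taking for $\Gamma$ a combination of graphs, we recover \cite[Theorem 1.6]{V14}. Taking the diagonal and using Roitman's theorem, we recover \cite[Corollary 0.4]{V14}.

\begin{coro}
Suppose that (2) holds and that $q(\cS_t)=0$. Let a finite group $G$ act on $\cS$ over $B$. If $\pi\in\Q[G]$ kills $H^{2,0}(\cS_t)$, then it kills $CH_0(\cS_t)_{\Q,hom}$ for all $t$. If $p_g(\cS_t)=0$, then $CH_0(\cS_t)=\Z$ for all $t$.
\end{coro}

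\section{Quintic symmetroids and Catanese surfaces}\label{sec2}

We recall the construction, following \cite{Catanese} and \cite[Section 2]{V14}. Let $\zeta$ be a primitive fifth root of unity. Let $G\cong\Z/5\Z$ be the group of automorphisms of $\PP^3$ generated by
$$g_0(x_1,x_2,x_3,x_4)=(\zeta x_1,\zeta^2x_2,\zeta^3x_3,\zeta^4x_4).$$
Index the coordinates $y_0,\ldots,y_4$ of $\PP^4$ by $\Z/5\Z$, and set $x_0=0$. A symmetric matrix $(a_{ij})$ defines a web of quadrics $Q_x\subset\PP^4$, $x\in\PP^3$, with equations
$$q_x=\sum_{i,j\in\Z/5\Z}a_{ij}\,x_{i+j}\,y_iy_j.$$
This is the matrix used in \cite{V14}, with the indices shifted by $3$. The substitution $y_i\mapsto\zeta^iy_i$ has determinant $1$ and transforms $q_x$ into $q_{g_0x}$. Hence the quintic form $\det q_x$ is $G$-invariant. One imposes the following condition, which holds for general $(a_{ij})$:

\medskip
$(*)$ {\it The locus $V=\{\det q_x=0\}\subset\PP^3$ is a surface, and each of its singular points is an ordinary double point at which $q_x$ has rank $3$.}
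\medskip

At a smooth point $x$ of $V$, the quadric $Q_x$ has rank $4$ and carries two rulings by planes. The rulings define a double cover $\rho:S\to V$ branched exactly at the nodes, and $S$ is a smooth connected projective surface. We write $\iota$ for the covering involution. The substitution above transports rulings, so it lifts the action of $G$ to $S$. The Catanese surface is $\Sigma=S/G$.

The group plays no role in our first step, which holds for every web of quadrics in $\PP^4$ satisfying $(*)$.

\begin{lemm}\label{base}
No base point of the web is a singular point of a quadric $Q_x$.
\end{lemm}

\begin{proof}
Suppose that a base point lies in ${\rm Ker}\,q_x$, and take it as the first basis vector. The matrix $(m_{ij})$ of the web then has $m_{11}\equiv0$, and its first row and column vanish at $x$. So its determinant vanishes to order at least $2$ at $x$. By $(*)$, $q_x$ has rank $3$, and we can take the second basis vector in ${\rm Ker}\,q_x$ as well. The quadratic term of the determinant at $x$ is now a multiple of $m_{11}m_{22}-m_{12}^2=-m_{12}^2$. This is impossible at an ordinary double point.
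\end{proof}

\begin{prop}\label{prym}
The involution $\iota$ acts as the identity on $CH_0(S)_\Q$. Consequently $\rho_*:CH_0(S)_\Q\to CH_0(V)_\Q$ is an isomorphism.
\end{prop}

\begin{proof}
Four quadrics in $\PP^4$ have a common zero. By Lemma \ref{base}, four generators of the web have independent differentials at each of their common zeros. The base locus is therefore finite and nonempty. Moreover, placing one base point at $(1,0,0,0,0)$, we can choose coordinates $(y_0,y)$, with $y=(y_1,\ldots,y_4)$, in which
$$q_x(y_0,y)=y_0\langle x,y\rangle+c_x(y),\qquad\langle x,y\rangle=\sum_{i=1}^4x_iy_i.$$
Here $c_x(y)$ is linear in $x$ and quadratic in $y$. Put
$$C=\{(x,y)\in\PP^3\times\PP^3:\ \langle x,y\rangle=c_x(y)=0\}.$$
We examine its two projections.

The fiber of $C$ over $y$ is defined by two linear forms in $x$, the first of which is nonzero. They are dependent exactly when $(y_0,y)$ is a base point for some $y_0$. So $pr_2:C\to\PP^3$ is a $\PP^1$-bundle outside a finite set $E\subset\PP^3$. Furthermore $C$ is a smooth fourfold. Indeed, a linear relation between the differentials of its two equations at $(x,y)$ could be written $y_0\,d\langle x,y\rangle+d\big(c_x(y)\big)=0$. The derivatives in $x$ would make $(y_0,y)$ a base point. The derivatives in $y$, together with $\langle x,y\rangle=0$, would make it a singular point of $Q_x$, contrary to Lemma \ref{base}.

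The fiber of $C$ over $x$ is a conic in the plane $x^\perp=\{y:\langle x,y\rangle=0\}$, of rank ${\rm rk}\,q_x-2$. It parameterizes the lines of $Q_x$ through the chosen base point. For $x\in V_{reg}$ it consists of two distinct lines. They correspond to the two planes of $Q_x$ through the base point, one in each ruling. We can thus write
$$pr_1^{-1}(x)=\ell_s\cup\ell_{\iota s},\qquad\text{where }\rho^{-1}(x)=\{s,\iota s\}.$$

Let $s\in S$ be general, and let $x=\rho(s)$. Then $x^\perp\cap E=\emptyset$, because the irreducible quintic $V$ lies in no plane. Hence $N=pr_2^{-1}(x^\perp)$ is the projectivization of a rank $2$ vector bundle on $x^\perp\cong\PP^2$. By the projective bundle formula, a class in $CH_1(N)$ is determined by its degrees against the two hyperplane classes of $\PP^3\times\PP^3$. Both $\ell_s$ and $\ell_{\iota s}$ lie in $N$ and have degrees $(0,1)$. Therefore
\begin{equation}\label{lines}
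\ell_s=\ell_{\iota s}\quad\text{in }CH_1(C).
\end{equation}

It remains to carry this relation back to $S$. Let $P\subset C\times S$ be the closure of the union of the curves $\ell_u\times\{u\}$, for $u\in\rho^{-1}(V_{reg})$. This threefold induces a map $P_*:CH_1(C)\to CH_0(S)$. The intersection of $P$ with $\ell_s\times S$ is the disjoint union of the curve $\ell_s\times\{s\}$ and the point $(\ell_s\cap\ell_{\iota s},\iota s)$. This point is a proper component of the intersection, so it has a multiplicity $m>0$. Hence $P_*\ell_s=m\,\iota s+n\,s$ for some integer $n$.

The degree $m+n$ is the intersection number of $\ell_s$ with the push-forward of $P$ to $C$. The image of $P$ is the irreducible divisor $pr_1^{-1}(V)$, whose class is proportional to $pr_1^*V$. As $pr_1$ contracts $\ell_s$, we get $m+n=0$. The same argument applies to $\iota s$, so
$$P_*\ell_s=m(\iota s-s),\qquad P_*\ell_{\iota s}=m'(s-\iota s),\qquad m,m'>0.$$
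By (\ref{lines}), $s=\iota s$ in $CH_0(S)_\Q$. The points of any dense open set generate $CH_0(S)$, which proves the first assertion. The second follows, since $V=S/\iota$ and $\rho_*$ identifies $CH_0(S)_\Q^\iota$ with $CH_0(V)_\Q$ \cite[Example 1.7.6]{Fulton}.
\end{proof}

The second step makes no use of the determinantal form of $V$. Let $H$ be the space of $G$-invariant quintic forms, and let $h$ be the hyperplane class. The space $H$ is spanned by monomials, among which are
\begin{equation}\label{monomials}
x_1^5,\quad x_2^5,\quad x_3^5,\quad x_4^5,\quad x_1^2x_2x_3^2,\quad x_2^2x_3x_4^2.
\end{equation}

\begin{prop}\label{godeaux}
Let $V\subset\PP^3$ be defined by a nonzero form $f\in H$. For every $x\in V$, we have $\sum_{g\in G}gx=h^2$ in $CH_0(V)_\Q$.
\end{prop}

\begin{proof}
The pairs $(f,x)$ with $f\neq0$ and $f(x)=0$ form a smooth connected variety, namely an open subset of a vector bundle over $\PP^3$. Both sides of the equality are restrictions of cycles on the universal quintic over this variety. By Lemma \ref{special}, we may therefore assume that the coefficients of $f$ are algebraically independent over $k=\Q(\zeta)$. They generate a subfield $K\cong k(H)$ of $\C$, and $V$ is obtained by extension of scalars from the generic invariant quintic $V_K$. The surface $V$ is smooth and $G$ acts freely on it, since this is true for the Fermat quintic.

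\smallskip
{\it Claim: $CH^2(V_K\times V_K)$ is generated by $h_1^2$, $h_1h_2$, $h_2^2$ and the graphs $\Gamma_g$, $g\in G$.} Here $h_i=pr_i^*h$.
\smallskip

Let $M\supset G$ be the finite group of projective transformations ${\rm diag}(\zeta^{n_1},\ldots,\zeta^{n_4})$. Let $\Omega\subset\PP^3_k\times\PP^3_k$ be the complement of their graphs. For $(x,x')\in\Omega$, the vectors $(x_i^5)$ and $({x'_i}^5)$ are not proportional. So $x$ and $x'$ impose independent conditions on $H$, and
$$\{(\varphi,x,x')\in H\times\Omega:\ \varphi(x)=\varphi(x')=0\}$$
is a vector bundle over $\Omega$. Its Chow groups are thus generated by monomials in $h_1,h_2$. By localization, the same holds for its generic fiber over $H$, which is $(V_K\times V_K)\cap\Omega_K$.

The complement of this open set in $V_K\times V_K$ is the union, over $g\in M$, of the sets $\{(x,gx):x\in V_K\cap g^{-1}V_K\}$. Such a set has codimension $3$ unless $gV=V$. If $gV=V$, then ${\rm diag}(\zeta^{n_i})$ multiplies all the monomials (\ref{monomials}) by the same scalar, which must be $1$. The last two monomials give
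$$n_1-2n_2+n_3\equiv n_2-2n_3+n_4\equiv0\pmod5.$$
So the $n_i$ form an arithmetic progression, that is, $g\in G$. The localization sequence proves the claim.

\smallskip
We now choose a cycle to which the claim will be applied. Since $\det g_0=1$, the residue map identifies the $G$-module $H^{2,0}(V)$ with the space of linear forms. This is the sum of the four nontrivial characters of $G$. Hence $H^2(V,\Q)^G$ is of type $(1,1)$ and consists of divisor classes. A smooth quintic has Euler number $55$ and $b_1=0$, so this space has dimension $55/5-2=9$. By the Hodge index theorem, there is a divisor $D$ on $V$ with
$$D\cdot h=0,\qquad D^2\ne0.$$
The N\'eron--Severi group does not change under extension of algebraically closed fields. We may thus take $D$ defined over a finite Galois extension $L\subset\C$ of $K$. The cycle $\sum_{\sigma\in{\rm Gal}(L/K)}\sigma D\times\sigma D$ is defined over $K$. The claim gives integers $c_g$ and $b_i$ such that
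\begin{equation}\label{relation}
\sum_\sigma\sigma D\times\sigma D=\sum_{g\in G}c_g\Gamma_g+b_0h_1^2+b_1h_1h_2+b_2h_2^2\quad\text{in }CH^2(V\times V).
\end{equation}

We use this relation three times. First, let it act on $H^{2,0}(V)$. External products of cycles act as zero, hence so does $\sum c_g\,g^*$. As every nontrivial character occurs in $H^{2,0}(V)$, the $c_g$ are all equal to one integer $c$.

Next, intersect (\ref{relation}) with $D\times D$. The left side gives $\sum_\sigma(\sigma D\cdot D)^2>0$. The last three terms give $0$, because $D\cdot h=0$. Hence $c\ne0$.

Finally, let (\ref{relation}) act on a point $x\in V$. We obtain
$$0=c\sum_{g\in G}gx+b_2h^2\quad\text{in }CH_0(V).$$
Both $\sum gx$ and $h^2$ have degree $5$, so $b_2=-c$. Dividing by $c$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{catanese}]
Let $\Sigma=S/G$ be a Catanese surface dominating $\Sigma'$. By Proposition \ref{godeaux}, $\rho_*(\sum_ggs)=h^2$ for all $s\in S$. By Proposition \ref{prym}, the class $\sum_ggs\in CH_0(S)_\Q$ is thus independent of $s$.

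Push this class forward by the closure of the graph of the dominant $G$-invariant rational map $\phi:S\dashrightarrow\Sigma'$. For general $s$, the result is $5\phi(s)$. So all the points of a dense open subset of $\Sigma'$ have the same class in $CH_0(\Sigma')_\Q$, and $CH_0(\Sigma')_{hom}$ is a torsion group. It surjects onto ${\rm Alb}(\Sigma')$, which must then be zero. By Roitman's theorem, $CH_0(\Sigma')_{hom}=0$.
\end{proof}

\end{document}
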